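# When does selection prevent fixation? Exact criteria for Λ-Wright–Fisher processes in a random environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Λ-Wright–Fisher process with any finite number of types and any Λ. Selection is frequency-dependent and acts both continuously and through cataclysms, in a stationary ergodic environment. Draw an arrow $i\to j$ when the selective growth rate of a rare type $j$ in a population of type $i$ is at least $\beta=\int-\log(1-r)\,r^{-2}\Lambda(dr)$. We prove that type $i$ can fix if and only if no arrow leaves it, and that fixation is certain from every initial state if and only if the graph has no cycle. This holds in all non-critical cases. In constant and Poisson environments it also holds at criticality, under a Lipschitz condition that cannot simply be dropped. For the two-type model of González Casanova, Spanò and Wilke-Berenguer, we also give an integral test for the regime where drift and selection both have infinite strength.

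## 1. Introduction

Genetic drift drives a population towards fixation of one type. When single individuals can have very large families, selection can defeat this tendency, as Der, Epstein and Plotkin observed [4]. We ask which types can fix, and whether some type must.

Let $\Lambda\ne0$ be a finite measure on $[0,1]$ with mass $|\Lambda|$, and let $\nu(dr)=r^{-2}\Lambda(dr)$ on $(0,1]$. Put
$$\beta=\int-\log(1-r)\,\nu(dr)\in(0,\infty],$$
with $\beta=\infty$ if $\Lambda(\{0\})>0$.

**Known results for two types.** Under constant selection of strength $w$ and for $\beta<\infty$, the weak allele can fix if and only if $w<\beta$. See Foucart [5], Bah and Pardoux [1], and Griffiths [10], who included the case $w=\beta$. One-sided frequency-dependent selection is treated in [8].

González Casanova, Spanò and Wilke-Berenguer [9] added Poissonian cataclysms, and asked how big and frequent these must be to wipe out the weak allele. Their answer compares an effective strength of selection with $\beta$, when both are finite and unequal. They also raised the question of environments that are not i.i.d.

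The strongest results are those of Cordero, Hummel and Véchambre [2, 3], who classify two-type processes with two-sided selection in a Poisson environment. Their classification excludes the critical cases, and two of its four regimes require extra moments.

**Known results for more types.** These concern constant environments. González Casanova and Smadi [7] reduce transitive selection to two types. For general interactions, [7] and Hummel [13] give a sufficient condition for almost sure fixation: the total branching rate of the ancestral graph is less than $\beta$.

**What is new.** Theorems 1 and 2 give necessary and sufficient conditions for any number of types, any Λ, and stationary ergodic environments, with no Markov or mixing assumption. They also decide fixation in the critical cases left by [2]. Theorem 3 answers the question of [9] for every Λ, allowing cataclysms of infinite effective strength.

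Invasion rates and small-power Lyapunov functions come from stochastic persistence theory, for example [11]. The term *invasion graph* is borrowed from Hofbauer and Schreiber [12]. Those theories require the ergodic measures on all faces of the state space. Here the vertices suffice.

## 2. Model and results

Let $\Delta$ be the simplex of frequencies of $d\ge2$ types, with vertices $e_1,\dots,e_d$. An *environment* $\omega$ consists of the following.

- Selection rates $g_j(t,x)$, measurable in $t$ and continuous in $x\in\Delta$, with $\sum_jx_jg_j=0$.
- A countable set of *cataclysm times* $t$. Each carries factors $h_j(t,x)\ge0$, continuous in $x$, with $\sum_jx_jh_j=1$ and with $h_j>0$ whenever $x_j>0$.

Sums over times run over cataclysm times unless stated otherwise. We always assume that the measure
$$V(dt)=\max_{j,x}|g_j(t,x)|\,dt+\sum_t\log\Big(1+\max_{j,x}|h_j(t,x)-1|\Big)\,\delta_t$$
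is locally finite.

Let $(\mathcal F_t)$ be a filtration for which $\omega$ is $\mathcal F_0$-measurable. The frequency process $X$ is an adapted càdlàg $\Delta$-valued solution of
$$\begin{aligned}X_j(t)={}&x_j+\int_0^tX_j(u)g_j(u,X(u))\,du+\sum_{0<u\le t}X_j(u-)\big(h_j(u,X(u-))-1\big)\\&+M_j(t)+\int_{(0,t]\times(0,1]\times[0,1]}r\big(\mathbf 1\{z\in I_j(X(u-))\}-X_j(u-)\big)\,\tilde\Pi(du,dr,dz).\end{aligned}$$
Here the $I_j(x)$ partition $[0,1]$ into consecutive intervals of lengths $x_j$. The $M_j$ are continuous martingales with $d\langle M_j,M_k\rangle=\Lambda(\{0\})X_j(\delta_{jk}-X_k)\,dt$. The $(\mathcal F_t)$-Poisson measure $\Pi$ has intensity $du\,\nu(dr)\,dz$, and $\tilde\Pi$ is its compensated version. We call its points *Λ-events*. Our results hold for every solution; uniqueness is not used.

The environment is *Poisson* if $g$ is deterministic and independent of $t$, and the cataclysms form a time-homogeneous Poisson process. This includes constant environments. In this case we require $X$ to be non-anticipating, as strong solutions are: the environment after time $t$ is independent of the history $\mathcal H_t$ of $(X,\Pi,\omega)$ up to $t$.

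Write $\mathrm{Fix}_i=\{X(t)\to e_i\text{ as }t\to\infty\}$.

### The invasion graph

For Theorems 1 and 2 we make two assumptions. The first is:

**(H1)** The environment is stationary and ergodic under time shifts, and $\mathbb EV(0,1]<\infty$.

Periodic environments with a uniform phase are included. Define
$$A_{ij}(dt)=g_j(t,e_i)\,dt+\sum_t\log h_j(t,e_i)\,\delta_t,\qquad\lambda_{ij}=\mathbb EA_{ij}(0,1]\in[-\infty,\infty).$$
Note that $\lambda_{ii}=0$. The *invasion graph* has an arrow $i\to j$ when $\lambda_{ij}\ge\beta$. The arrow is *critical* if $\lambda_{ij}=\beta$. The second assumption is:

**(H2)** If some arrow ends at $j$, then $\mathbb E\sum_{0<t\le1}\max_x\log^-h_j(t,x)<\infty$.

Both assumptions hold in the models of [2, 9], and in those of [3, 13] without mutation.

Let $D_{ij}$ be the measure whose density and atoms are, respectively,
$$\sup_{x\ne e_i}\frac{(g_j(t,e_i)-g_j(t,x))^+}{1-x_i},\qquad\sup_{x\ne e_i}\frac{(\log h_j(t,e_i)-\log h_j(t,x))^+}{1-x_i}.$$
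An arrow $i\to j$ is *regular* if it is not critical, or if one of the following holds.

- **(R1)** The environment is Poisson and $\mathbb ED_{ij}(0,1]<\infty$.
- **(R2)** $V(0,1]+D_{ij}(0,1]$ is bounded by a constant.
- **(R3)** Fitness is frequency-independent: $g_j=a_j(t)-\sum_kx_ka_k(t)$ and $h_j=c_j(t)/\sum_kx_kc_k(t)$.

**Theorem 1 (which types can fix).** *Let $x_i>0$.*

*(a) If no arrow leads from $i$ to a type $j$ with $x_j>0$, then $\mathbb P(\mathrm{Fix}_i\mid\omega)>0$ almost surely.*

*(b) If a regular arrow leads from $i$ to a type $j$ with $x_j>0$, then $\mathbb P(\mathrm{Fix}_i)=0$.*

**Theorem 2 (whether some type must fix).**

*(a) Suppose the invasion graph has no directed cycle. Suppose also that the environment is Poisson or that no arrow is critical. Then, from every initial state, some type fixes almost surely.*

*(b) If there is a cycle of regular arrows and the support of $x$ is the set of types on it, then almost surely no type fixes.*

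Thus the effective strength with which selection opposes fixation is
$$\max_{\text{cycles}}\ \min_{(i,j)\text{ on the cycle}}\lambda_{ij},$$
where the maximum is over cyclic sequences of at least two distinct types. Under the stated provisos, fixation is certain from every initial state exactly when this number is less than $\beta$. In particular it is always certain when $\beta=\infty$.

Condition (R1) holds throughout the model of [2]. So the theorems decide fixation there for all parameters, with no extra moments.

**Example (diploid selection with $d$ alleles).** Let $g_j(x)=(ax)_j-x\cdot ax$ for a constant symmetric matrix $a$, so that $\lambda_{ij}=a_{ij}-a_{ii}$. On any cycle, take an arrow $i\to j$ with $a_{ii}$ maximal. Then $j\to i$ is also an arrow. Hence fixation can be avoided from some initial state if and only if some heterozygote satisfies $a_{ij}\ge\max(a_{ii},a_{jj})+\beta$.

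### Cataclysms of infinite strength

In the model of [9] there are two types, and we write $X$ for the frequency of the weak one. It has drift $-wX(1-X)$, with $w\ge0$. A cataclysm maps $x$ to $E[x^K]$, where $K\ge1$ is a random number of potential parents. Cataclysms arrive as a Poisson process with intensity measure $\mu$ on the set of laws of $K$. Write $m=E[K]\in(1,\infty)$.

The paper [9] assumes $\int(m-1)\,d\mu<\infty$. We place no restriction on the tail of $m$ under $\mu$. We assume only that, for some constant $C$,
$$\int\min(m-1,1)\,d\mu<\infty,\qquad E[K(K-1)]\le Cm(m-1)\quad\mu\text{-a.e.}\tag{1}$$
The first condition says that $V$ is locally finite. The second holds with $C=2$ for geometric, binary, constant and shifted Poisson $K$.

Let $\tau(n)$ be the mean time to the most recent common ancestor of $n$ individuals in the neutral Λ-coalescent.

**Theorem 3.** *Assume (1) and $0<x<1$. Then $X(t)$ converges almost surely to $0$ or $1$. The weak allele fixes with positive probability if and only if*
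$$w+\int\log m\,d\mu<\beta\quad\text{when }\beta<\infty,\qquad\qquad\int\tau(\lfloor m\rfloor)\,d\mu<\infty\quad\text{when }\beta=\infty.$$

The quantity $w+\int\log m\,d\mu$ is the effective strength of [9]. If the coalescent comes down from infinity, then $\tau$ is bounded [15], so the weak allele can always fix. For the Bolthausen–Sznitman coalescent, $\tau(n)$ is of order $\log\log n$ [6]. There extinction is certain exactly when $\int_{m\ge3}\log\log m\,d\mu=\infty$.

Section 7 shows that some regularity is needed at criticality in Theorems 1 and 3. We make no claim about Theorem 2(a) for critical arrows in non-Poisson environments.

## 3. Trapping near a vertex

The neutral noise acts on each coordinate through
$$\mathcal Af(y)=\tfrac12\Lambda(\{0\})y(1-y)f''(y)+\int\big[yf(y+r(1-y))+(1-y)f(y-ry)-f(y)\big]\nu(dr).$$
The selective growth of type $j$ is
$$G_j(t)=\int_0^tg_j(u,X(u))\,du+\sum_{0<u\le t}\log h_j(u,X(u-)).$$
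For $0<\eta<1/2$, let $G_j^\eta$ be the same expression with $h_j\vee\eta$ in place of $h_j$. Put $U_i^\eta=\{x:x_i\ge1-\eta\}$ and
$$A^\eta_{ij}(dt)=\max_{U_i^\eta}g_j(t,\cdot)\,dt+\sum_t\log\Big(\eta\vee\max_{U_i^\eta}h_j(t,\cdot)\Big)\delta_t.$$
We have $A_{ij}^\eta\le V$ and $|A^\eta_{ij}|\le C_\eta V$. By monotone convergence, $\lambda^\eta_{ij}:=\mathbb EA^\eta_{ij}(0,1]$ decreases to $\lambda_{ij}$ as $\eta\downarrow0$.

**Lemma 4.** *(a) For every set $S$ of types, $e^{-V(0,t]}\sum_{j\in S}X_j(t)$ is a supermartingale. In particular, absent types remain absent.*

*(b) For $0<b<\beta$ there exist $\theta\in(0,1)$ and $\eta_0>0$ such that, for $\eta\le\eta_0$, the process $Q_j^\theta$ is a supermartingale, where*
$$Q_j(t)=X_j(t)\exp\Big(-G_j^\eta(t)+b\int_0^t\mathbf 1\{X_j(u)\le\eta\}\,du\Big).$$

*Proof.* (a) Selection cannot increase this process, and the neutral noise is a martingale.

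(b) Let $f(y)=y^\theta$. The Λ-events contribute
$$\int\big[1-y^{1-\theta}(y+r(1-y))^\theta-(1-y)(1-r)^\theta\big]\nu(dr)$$
to $-\mathcal Af(y)/f(y)$. The integrand is nonnegative by Jensen's inequality, and tends to $1-(1-r)^\theta$ as $y\downarrow0$. The diffusion contributes $\Lambda(\{0\})\theta(1-\theta)(1-y)/(2y)$.

As $\theta\downarrow0$, we have $\theta^{-1}(1-(1-r)^\theta)\uparrow-\log(1-r)$. Monotone convergence and Fatou's lemma therefore give $\theta$ and $\eta_0$ with
$$\mathcal Af(y)\le-\theta b\,f(y)\mathbf 1\{y\le\eta_0\},\qquad0<y\le1.$$
Selection cannot increase $Q_j$. By Itô's formula, $Q_j^\theta$ stopped when $X_j\le1/n$ is a nonnegative supermartingale. Let $n\to\infty$, using Fatou's lemma. By (a), $X_j$ stays at $0$ once it or its left limit vanishes. ∎

Fix a type $i$ and a set $J\not\ni i$ of types with $\lambda_{ij}<\beta$ for all $j\in J$. Choose $0<\gamma<b<\beta$ and $\eta\le\eta_0$ with $\lambda^\eta_{ij}<b-\gamma$ for all $j\in J$.

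For $\ell\ge1$, call a time $s$ *$\ell$-good* if
$$V(s,s+1/\ell]\le\tfrac14,\qquad A^\eta_{ij}(s,t]\le\ell+(b-\gamma)(t-s)\quad\text{for all }t\ge s,\ j\in J.$$
This depends only on the environment after $s$. By the ergodic theorem, a given time is almost surely $\ell$-good for all large $\ell$.

Let $O=\sum_{k\notin J\cup\{i\}}X_k$ be the frequency of the remaining types. Define the event
$$E_s=\Big\{\sum_{j\in J}X_j(t)\le e^{-\gamma(t-s-1)}\text{ for every }t\ge s+1\text{ such that }\sup_{[s,t]}O\le\eta/4\Big\}.$$

**Lemma 5.** *For $\delta>0$ and $\ell\ge1$ there is $c>0$ such that, for all $s$, we have $\mathbb P(E_s\mid\mathcal F_s)\ge c$ on the event that $s$ is $\ell$-good and $X_i(s)\ge\delta$.*

*Proof.* Define $\varepsilon$ by $(2d)^{1/\theta}e^{\ell+b+1}\varepsilon=\eta/2$, and let $\rho=\inf\{t\ge s:X_i(t)\ge1-\varepsilon\}$.

*Reaching the vertex.* Let $f(y)=y^n$. Use convexity for downward jumps and the second-order term of the binomial expansion for upward jumps. For $y\le1-\varepsilon$ this gives
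$$\mathcal Af(y)\ge|\Lambda|\binom n2y^{n-1}(1-y)^2\ge a_nf(y),\qquad a_n=|\Lambda|\binom n2\varepsilon^2.$$
A cataclysm of $V$-mass $v\le1/4$ has all its factors at least $2-e^v\ge e^{-2v}$. Hence $(X_i(t)e^{2V(s,t]})^ne^{-a_n(t-s)}$, stopped at $\rho\wedge(s+1/\ell)$, is a bounded submartingale. Therefore
$$\delta^n\le e^{n/2}\big(\mathbb P(\rho\le s+1/\ell\mid\mathcal F_s)+e^{-a_n/\ell}\big).$$
Since $a_n$ grows quadratically, a large fixed $n$ gives
$$\mathbb P(\rho\le s+1/\ell\mid\mathcal F_s)\ge\tfrac12\delta^ne^{-n/2}=:2c.$$

*Staying there.* Suppose $\rho\le s+1/\ell$. Then $A^\eta_{ij}(s,\rho]\ge-1/2$, so for $t\ge\rho$,
$$A^\eta_{ij}(\rho,t]\le\ell+b+1+(b-\gamma)(t-\rho).$$
By Lemma 4(b) and the maximal inequality, with conditional probability at least $1/2$ we have $Q_j(t)\le(2d)^{1/\theta}Q_j(\rho)$ for all $t\ge\rho$ and $j\in J$.

Let $\zeta$ be the first exit time from $U_i^\eta$ after $\rho$. On $(\rho,\zeta]$ we have $dG_j^\eta\le dA_{ij}^\eta$, and before $\zeta$ we have $X_j\le\eta$. So on the event just described,
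$$\sum_{j\in J}X_j(t)\le\tfrac\eta2e^{-\gamma(t-\rho)}\qquad\text{for finite }t\in[\rho,\zeta].$$
If $\zeta<\infty$, then $1-X_i(\zeta)\ge\eta$, which forces $O(\zeta)\ge\eta/2$. Thus $E_s$ occurs. ∎

## 4. Proof of Theorem 1

By Lemma 4(a) we may discard absent types. So in this section and the next, all $x_j>0$.

For part (a), apply Lemma 5 with $s=0$ and with $J$ the set of all types other than $i$. Then $O=0$, so $E_0\subset\mathrm{Fix}_i$. Almost surely, time $0$ is $\ell$-good for some $\ell$. This proves (a).

For part (b) there is an arrow, so $\beta<\infty$. Then $\Lambda(\{0,1\})=0$ and $\int r\,\nu(dr)<\infty$. Let $L(t)$ be the sum of $-\log(1-r)$ over Λ-events up to time $t$. It is a subordinator with mean $\beta t$, independent of $\omega$.

We use the conditional Borel–Cantelli lemma in the following form. An increasing process has a finite limit on the event that its compensator does, and the converse holds if its jumps are bounded.

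**Lemma 6.** *Let $\beta<\infty$. Even without (H1) and (H2), almost surely*
$$X_j(t)\ge x_je^{G_j(t)-L(t)}>0\quad\text{for all }t,\tag{2}$$
$$\int_0^\infty(1-X_i(t))\,dt<\infty\quad\text{on }\mathrm{Fix}_i.\tag{3}$$

*Proof.* The Poisson integral is an absolutely convergent sum with zero compensator, so $X$ has finite variation. Each Λ-event multiplies $X_j$ by at least $1-r$. Only finitely many cataclysms in a bounded interval have a factor below $1/2$, and these preserve positivity. So $X_je^{-G_j+L}$ is well defined and nondecreasing, which gives (2).

Choose $r_0>0$ with $\nu[r_0,1]>0$. Count the Λ-events with $r\ge r_0$ and $z\notin I_i(X(t-))$. After each of them $1-X_i\ge r_0$, so the count is finite on $\mathrm{Fix}_i$. Its compensator is $\nu[r_0,1]\int(1-X_i)\,dt$, and (3) follows. ∎

Property (3) is what makes nonlinear effects summable at criticality. The next lemma replaces mixing assumptions. Densities of sets of times are asymptotic Lebesgue densities.

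**Lemma 7.** *Let $A$ be a signed measure which is a shift-covariant function of $\omega$, with $\mathbb E|A|(0,1]<\infty$ and $a=\mathbb EA(0,1]$. Almost surely,*
$$\int_{(0,t]}f\,dA=a\int_0^tf(u)\,du+o(t)$$
*for every measurable $f:[0,\infty)\to\{0,1\}$ with the following property: for each $T$, the set of $s$ for which $f$ is not constant on $(s,s+T]$ has density zero.*

*Proof.* Subtracting $a\,dt$, assume $a=0$. Since $|A|(t,t+T]=o(t)$, Fubini's theorem gives
$$\int_{(0,t]}f\,dA=\frac1T\int_0^t\Big(\int_{(s,s+T]}f\,dA\Big)ds+o(t).$$
By the ergodic theorem, the windows on which $f$ is constant contribute at most $t\,\mathbb E|A(0,T]|/T+o(t)$ in absolute value. For every $v$, the other windows contribute at most $o(t)+t\,\mathbb E(|A|(0,T]-v)^+/T$. Let $v\to\infty$ and then $T\to\infty$, using the $L^1$ ergodic theorem. ∎

Say that $i$ *dominates* if, for all $\eta$ and $T$, the set of $s$ such that $X$ stays in $U_i^\eta$ throughout $[s,s+T]$ has density one.

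**Lemma 8.** *If $\lambda_{ij}>\beta$, then almost surely $i$ does not dominate.*

*Proof.* Define $\underline A^\eta$ like $A_{ij}$, with minima over $U_i^\eta$ in place of the values at $e_i$. Let $V'=V+\sum_t\max_x\log^-h_j(t,x)\,\delta_t$. Then $|\underline A^\eta|\le V'$, and $V'$ has finite mean by (H2). By dominated convergence, $a:=\mathbb E\underline A^\eta(0,1]>\beta$ for small $\eta$.

Let $f(u)=\mathbf 1\{X(u-)\in U_i^\eta\}$. If $i$ dominates, Lemma 7 gives
$$G_j(t)\ge\int_{(0,t]}f\,d\underline A^\eta-\int_{(0,t]}(1-f)\,dV'=at+o(t).$$
By (2), $X_j(t)\to\infty$, which is impossible. ∎

Fixation implies domination, so Theorem 1(b) follows for non-critical arrows.

Now let $i\to j$ be a regular critical arrow, and put $Y=1-X_i$. We claim that
$$\inf_t\big(G_j(t)-A_{ij}(0,t]\big)>-\infty\quad\text{almost surely on }\mathrm{Fix}_i.\tag{4}$$
By the definition of $D_{ij}$, the claim holds whenever $\int Y(u-)\,D_{ij}(du)<\infty$.

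*Under (R1).* The $(\mathcal H_t)$-compensator of this integral is a constant times $\int Y\,du$. It is finite on $\mathrm{Fix}_i$ by (3).

*Under (R2), with bound $v$.* By (3) and Fubini's theorem, there is a deterministic $u_0\in[0,1]$ such that $\sum_nY(u_0+n)<\infty$ almost surely on $\mathrm{Fix}_i$. Lemma 4(a) gives
$$\mathbb E\Big[\int_{(u_0+n,\,u_0+n+1]}Y(u-)\,D_{ij}(du)\,\Big|\,\mathcal F_{u_0+n}\Big]\le ve^vY(u_0+n).$$
So the integral is again finite on $\mathrm{Fix}_i$.

*Under (R3).* Here $G_j(t)-A_{ij}(0,t]=G_i(t)$. Summing over Λ-events up to time $t$, we have
$$\log X_i(t)\le\log x_i+G_i(t)+\sum rY(u-)/X_i(u-).$$
On $\mathrm{Fix}_i$ we have $\inf X_i>0$ by (2). Also $\sum rY(u-)<\infty$, by (3) and compensation. So $G_i$ is bounded below.

This proves (4). By (2) and (4), on $\mathrm{Fix}_i$ we have $S_n:=L(n)-A_{ij}(0,n]\to\infty$. The sequence $S_n$ has stationary increments, and $S_n/n\to\beta-\lambda_{ij}=0$.

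Kesten [14] proved that partial sums of a stationary sequence satisfy $\liminf S_n/n>0$ almost surely on $\{S_n\to\infty\}$. Hence $\mathbb P(\mathrm{Fix}_i)=0$. ∎

## 5. Proof of Theorem 2

Part (b) is immediate from Theorem 1(b) and Lemma 4(a).

For (a), acyclicity implies that every nonempty set $S$ of types contains a *sink* $i$, meaning a type with no arrow into $S$. We apply Lemma 5 with this $i$ and $J=S\setminus\{i\}$.

### Poisson environments

Let $S^*=\{k:\limsup X_k(t)>0\}$. It suffices to show that $\mathbb P(S^*=S)=0$ whenever $|S|\ge2$.

Choose $\ell$ so that a given time is $\ell$-good with probability $p>0$. For $n\in\mathbb N$ let
$$B_n=\Big\{\sum_{j\in J}X_j(t)\to0\Big\}\cup\Big\{\sup_{t\ge n}O(t)>\eta/4\Big\}.$$
For $s\ge n$ we have $E_s\subset B_n$. Goodness of $s$ is independent of $\mathcal H_s$. So Lemma 5 gives
$$\mathbb P(B_n\mid\mathcal H_s)\ge cp\,\mathbf 1\{X_i(s)\ge\delta\}.$$
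By Lévy's zero–one law along rational $s$, every $B_n$ occurs almost surely on $\{i\in S^*\}$.

On $\{S^*=S\}$ we have $O(t)\to0$. So $X_j(t)\to0$ for $j\in J$, which contradicts $S^*=S$.

### Ergodic environments with no critical arrow

Here a type might be common only at times that are not good, so we work with occupation densities. We use the following law of large numbers.

> **(L)** Let $\xi_s$ be bounded, jointly measurable and $\mathcal F_{s+T}$-measurable, with $\mathbb E[\xi_s\mid\mathcal F_s]\le0$. Then $\limsup t^{-1}\int_0^t\xi_s\,ds\le0$ almost surely.

To prove (L), apply Azuma's inequality to the integrals over $[nT,(n+1)T]$, separately for even and odd $n$.

**Step 1: $t^{-1}\int_0^t(1-\max_kX_k(u))\,du\to0$ almost surely.**

Fix $S$ with $|S|\ge2$, and fix $\delta\in(0,1)$. Consider the relatively open set
$$\Gamma_\varepsilon=\Big\{x\in\Delta:x_k>\delta\text{ for all }k\in S,\ \sum_{k\notin S}x_k<\varepsilon\Big\}.$$
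Let $T_0=1+\gamma^{-1}\log(1/\delta)$ and $T>T_0$. Call $s$ a *departure time* if $X(s)\in\Gamma_\varepsilon$ and $X$ avoids $\Gamma_\varepsilon$ throughout $[s+T_0,s+T]$. Two departure times within distance $T$ of each other are within distance $T_0$. So departure times have upper density at most $T_0/T$.

Call $s$ *usable* if it is $\ell$-good and $V(s,s+T]\le v$. Suppose $s$ is usable and $X(s)\in\Gamma_\varepsilon$. By Lemma 4(a),
$$\mathbb P\Big(\sup_{[s,s+T]}O>\eta/4\,\Big|\,\mathcal F_s\Big)\le4\varepsilon e^v/\eta.$$
For small $\varepsilon$, Lemma 5 then shows that $s$ is a departure time with conditional probability at least $c/2$. Here $c$ does not depend on $T$, $v$ or $\varepsilon$.

By (L) and the ergodic theorem, the set $\{s:X(s)\in\Gamma_\varepsilon\}$ has upper density at most
$$\frac{2T_0}{cT}+\mathbb P(0\text{ is not usable}).$$
We can make this arbitrarily small by choosing $\ell$, $T$, $v$ and $\varepsilon$ in that order.

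By the portmanteau theorem, every weak limit point of the normalised occupation measures of $X$ gives zero mass to $\bigcap_\varepsilon\Gamma_\varepsilon$. As $S$ and the rational $\delta$ vary, these sets cover all of $\Delta$ except the vertices. This proves Step 1.

**Step 2: for all $\eta$ and $T$, the times $s$ for which $X$ stays in a single $U_k^\eta$ throughout $[s,s+T]$ have density one.**

Suppose $\max_kX_k(s)\ge1-\varepsilon$ and $V(s,s+T]\le v$. By Lemma 4(a), the conditional probability of failure is at most $\varepsilon e^v/\eta$. By Step 1 and (L), failures have upper density at most $\varepsilon e^v/\eta+\mathbb P(V(0,T]>v)$. Let $\varepsilon\to0$ and then $v\to\infty$.

**Step 3: growth rates.**

Put $\bar X_k(t)=\int_0^tX_k(u)\,du$. By Step 1, the time spent in $U_k^\eta$ up to time $t$ is $\bar X_k(t)+o(t)$.

We have $dG_j^\eta\le dA_{kj}^\eta$ when $X(u-)\in U_k^\eta$, and $dG_j^\eta\le dV$ always. Step 2 and Lemma 7 therefore give
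$$G_j^\eta(t)\le\sum_k\lambda_{kj}^\eta\bar X_k(t)+o(t).$$
The process $Q_j$ of Lemma 4(b) is almost surely bounded. Hence
$$\log X_j(t)\le\sum_{k\ne j}(\lambda^\eta_{kj}-b)\bar X_k(t)+\lambda_{jj}^\eta\bar X_j(t)+o(t).$$
Choose $b\in(0,\beta)$ and $\kappa>0$ with $\lambda_{kj}<b-\kappa$ whenever $k\ne j$ and $k\not\to j$. Letting $\eta\downarrow0$, we obtain for every $j$
$$\log X_j(t)\le-\kappa\sum_{k\ne j,\ k\not\to j}\bar X_k(t)+\mathbb EV(0,1]\sum_{k\to j}\bar X_k(t)+o(t).\tag{5}$$

**Step 4: conclusion.**

Label the types so that every arrow increases the label. Let $j$ be the smallest type with $\limsup\bar X_j(t)/t>0$. Then (5) becomes
$$\log X_j(t)\le-\kappa\big(t-\bar X_j(t)\big)+o(t).$$

We claim that $\bar X_j(t)/t\to1$. Otherwise, for some $\varepsilon>0$, we have $\bar X_j(t_0)\le(1-\varepsilon)t_0$ at arbitrarily large times $t_0$. After a large such $t_0$, we have $X_j(t)\le e^{-\kappa\varepsilon t/4}$ for as long as $\bar X_j(t)\le(1-\varepsilon/2)t$. During that period
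$$\bar X_j(t)\le\bar X_j(t_0)+1<(1-\varepsilon/2)t,$$
so the period never ends. Then $\bar X_j$ is bounded, contrary to the choice of $j$. This proves the claim.

By Step 2, $j$ dominates. No arrow is critical, so by Lemma 8 no arrow leaves $j$. Applying (5) to each $k\ne j$ gives $\log X_k(t)\le-\kappa t+o(t)$. Hence $j$ fixes. ∎

## 6. Proof of Theorem 3

Put $Y=1-X$. Selection only increases $Y$, so $Y$ is a bounded submartingale and converges. Itô's formula gives $\mathbb EY(t)^2\ge|\Lambda|\int_0^t\mathbb E[Y(1-Y)]\,du$, so the limit is $0$ or $1$.

Call a cataclysm *large* if $m\ge2$. Large cataclysms have finite rate.

### 6.1 The case $\beta<\infty$

Let $\alpha=w+\int\log m\,d\mu$. Here $V=w\,dt+\sum_t(\log m)\,\delta_t$. If $\alpha<\beta$, Theorem 1(a) applies.

Suppose $\beta\le\alpha\le\infty$, and work on $\{Y\to0\}$. There $\int Y\,dt<\infty$ by (3). A cataclysm maps $y$ to $y'=P(\mathrm{Bin}(K,y)\ge1)$. The second moment inequality and (1) give
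$$y'\ge\frac{my}{1+C(m-1)y}.\tag{6}$$
So the selective growth $G$ of the strong type satisfies
$$G(t)\ge V(0,t]-w\int_0^tY\,du-C\sum_{u\le t}(m-1)Y(u-).$$
The terms with $m<2$ have a finite sum, by compensation.

Let $t_1<t_2<\dots$ be the times of the large cataclysms, if their rate is positive. By (6), $my\le2y'$ once $y'\le1/(2C)$. So it suffices to show that $\sum_kY(t_k)<\infty$. The variables
$$\chi_k=1\wedge\int_{t_k}^{t_{k+1}}e^{-(L(u)-L(t_k))}\,du$$
are positive and identically distributed. Each $\chi_k$ is $\mathcal H_{t_{k+1}}$-measurable and independent of $\mathcal H_{t_k}$. Since selection never decreases $Y$, we have $\sum_kY(t_k)\chi_k\le\int Y\,dt<\infty$. Conditional Borel–Cantelli gives $\sum_kY(t_k)<\infty$.

Now (2) forces $V(0,t]-L(t)\to-\infty$ on $\{Y\to0\}$. This is a Lévy process with mean $\alpha-\beta\in[0,\infty]$, so that event has probability zero.

### 6.2 The case $\beta=\infty$: reduction and necessity

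Let $Z$ be the chain on $\{1,2,\dots\}$ with the following moves. It coalesces like the Λ-coalescent, and it jumps from $n$ to $n+1$ at rate $wn$. At a cataclysm it jumps from $n$ to $K_1+\dots+K_n$, where the $K_l$ are independent copies of $K$.

If $\int(m-1)\,d\mu<\infty$, then $Z$ does not explode and $\mathbb E_xX(t)^n=\mathbb E_nx^{Z(t)}$ [9, Lemmas 3.7 and 3.8]. Both facts extend to (1): condition on the large cataclysms, reverse their order in time, and use $(E[x^K])^n=E[x^{K_1+\dots+K_n}]$.

State $1$ is accessible from every state, and we restrict $Z$ to its communicating class. Since $\mathbb P(X\to1)=\lim_t\mathbb E_1x^{Z(t)}$, the weak allele can fix exactly when $Z$ is positive recurrent.

We use Foster's criteria [16] for an irreducible non-explosive chain with generator $\mathcal B$.

- It is positive recurrent if some $f\ge0$ has $\mathcal Bf$ finite everywhere and bounded above by a negative constant outside a finite set.
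- It is recurrent if some $f\ge0$ tends to infinity and has $\mathcal Bf\le0$ outside a finite set.

Run the neutral coalescent on $\{0,1,2,\dots\}$. Let $N_t(k)$ count the blocks of its restriction to $\{0,\dots,k\}$ that do not contain $0$. Let $\mathcal C$ be the generator of this chain, and put $\sigma(k)=\tau(k+1)$. Then $\mathcal C\sigma(k)=-\mathbf 1\{k\ge1\}$.

By de Finetti's theorem, the events "$l$ is not in the block of $0$ at time $t$", for $l\ge1$, are conditionally independent with a common random probability $\Theta_t$. Therefore
$$\sigma(k)=\int_0^\infty\mathbb E\big[1-(1-\Theta_t)^k\big]\,dt.\tag{7}$$
Extend $\sigma$ by linear interpolation. By (7) it is increasing and concave with $\sigma(0)=0$, and hence subadditive. The integral condition of Theorem 3 is thus equivalent to
$$\int_{m\ge2}\sigma(m)\,d\mu<\infty.\tag{8}$$

Following one offspring at each branching embeds a Λ-coalescent in $Z$. So the mean time for $Z$ to go from $n$ to $1$ is at least $\tau(n)$. State $1$ is left at a finite rate, so positive recurrence requires $\int E[\sigma(K-1)]\,d\mu<\infty$.

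For $m\ge2$, condition (1) gives $E(K-1)^2\le2C(m-1)^2$. The Paley–Zygmund inequality gives $P(K-1\ge m/4)\ge1/(8C)$. So $E\sigma(K-1)\ge\sigma(m)/(32C)$, and (8) is necessary.

### 6.3 The case $\beta=\infty$: sufficiency

Coalescence decreases $\sigma$ at unit rate, which makes it a natural Lyapunov function, in the spirit of [5]. To control its increments under branching, we average it over thinnings at many scales. For $0<q\le1$, put $\sigma_q(k)=\mathbb E\sigma(\mathrm{Bin}(k,q))$.

**Lemma 9.**

*(a) $\sigma(az)-\sigma(z)\le17\sigma(a)$ for all real $a\ge1$ and $z\ge0$.*

*(b) $0\le\sigma(qk)-\sigma_q(k)\le35\sigma(1)$.*

*(c) $\mathcal C\sigma_q(k)\le-1+(1-q)^k$.*

*(d) If $\beta=\infty$, then $\sigma(e^R)/R\to0$ as $R\to\infty$.*

*Proof.* (a) We may assume $z>0$. Let $k=\lceil z\rceil$ and $p=\lceil a\rceil$. For $l\le pk$, Markov's inequality given $\Theta_t$ yields
$$\mathbb P(N_t(l)>k)\le\mathbb E[1\wedge p\Theta_t]\le2\,\mathbb E[1-(1-\Theta_t)^p]=2\,\mathbb P(N_t(p)>0)\le2\sigma(p)/t.$$
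This is $1/2$ at $t=4\sigma(p)$. Iterating, the mean time to go from $pk$ to $\{0,\dots,k\}$ is at most $8\sigma(p)\le16\sigma(a)$. Thus
$$\sigma(az)\le\sigma(pk)\le16\sigma(a)+\sigma(k)\le16\sigma(a)+\sigma(z)+\sigma(1).$$

(b) The lower bound is Jensen's inequality. Let $B\sim\mathrm{Bin}(k,q)$. By (a), subadditivity, and $\sigma(a)\le a\sigma(1)$,
$$\sigma(qk)\le\sigma(B)+\sigma(1)+17\sigma(1)\Big(1+\frac{qk}{B+1}\Big).$$
Take expectations, using $\mathbb E[qk/(B+1)]\le1$.

(c) Mark each of $1,\dots,k$ independently with probability $q$. Among the blocks avoiding $0$, the number whose least element is marked has law $\mathrm{Bin}(N_t(k),q)$. It is at most the number that contain any marked element. The latter has the law of $N_t(B)$, with $B$ independent of the coalescent.

Hence $\mathbb E\sigma_q(N_t(k))\le\mathbb E\sigma(N_t(B))$, with equality at $t=0$. Differentiating at $t=0$ gives $\mathcal C\sigma_q(k)\le-\mathbb P(B\ge1)$.

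(d) A Λ-event of size $r$ turns $n$ blocks into $n'\le n$ blocks, where $n'/n\to1-r$ in probability. The Kingman part decreases $\log n$ at mean rate at least $\Lambda(\{0\})(n-1)/2$. By Fatou's lemma, the total mean rate of decrease of $\log n$ tends to infinity.

So for every $b$ there is $n_b$ with $\tau(n)\le b^{-1}\log n+\tau(n_b)$, by Dynkin's formula. ∎

Assume (8), and define
$$f(k)=\frac1R\int_{e^{-R}}^1\sigma_q(k)\,\frac{dq}q,\qquad\varepsilon_R=\frac{52\,\sigma(e^R)}R.$$
By (7), $\sigma_q(k)=\int_0^\infty\mathbb E[1-(1-q\Theta_t)^k]\,dt$. Integrating in $q$, and then using Lemma 9(a) and (b), gives
$$f(k+1)-f(k)=\frac{\sigma(k+1)-\sigma_{e^{-R}}(k+1)}{R(k+1)}\le\frac{\varepsilon_R}{k+1}.\tag{9}$$
For $k'\ge k\ge1$ we therefore have
$$f(k')-f(k)\le\min\big\{\varepsilon_R\log(k'/k),\ 52\,\sigma(k'/k)\big\}.$$
The first bound comes from (9). The second comes from Lemma 9(a) and (b), applied to each $\sigma_q$.

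Let $\mathcal B$ be the generator of $Z-1$. A cataclysm takes $k\ge1$ to a state $k'\ge k$ with mean $m(k+1)-1\le(2m-1)k$. Note that $2m-1\le\min(m^2,2m)$. Jensen's inequality, (9) and Lemma 9(c) give
$$\mathcal Bf(k)\le-1+(1-e^{-R})^k+w\varepsilon_R+\int\min\{2\varepsilon_R\log m,\ 104\,\sigma(m)\}\,d\mu.$$
By Lemma 9(d), $\varepsilon_R\to0$. By (1), (8) and dominated convergence, the last two terms tend to $0$ as $R\to\infty$.

Fix $R$ so that their sum is at most $1/4$. Then $\mathcal Bf(k)\le-1/2$ for all large $k$. Finally, since $f\le\sigma$,
$$\mathcal Bf(0)\le w\sigma(1)+\int\sigma(m-1)\,d\mu<\infty.$$
So $Z$ is positive recurrent. ∎

## 7. Two examples at criticality

Take the model of [9] with $\nu=\delta_{1/2}$, so that $\beta=\log2$. For a jump of $Z$ from $n$ to $n'$, write $\xi=\log(n'/n)$. Λ-events occur at rate one and give $n'=n\wedge(1+\mathrm{Bin}(n,1/2))$. For these events,
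$$E\xi\le-\log2+2/n,\qquad Ee^{|\xi|}\le3.$$

**Regularity cannot be dropped.** Let $w=0$. Let cataclysms occur at rate one, with $E[K]=2$ and $E(K-n)^+\ge(\log n)^{-1/2}$ for large $n$. The assumptions of [9] hold, and the effective strength equals $\beta$.

At a cataclysm $Ee^{|\xi|}=2$, and some $K_l$ exceeds $n^2$ with probability at most $2/n$. Truncation, Jensen's inequality and Cauchy–Schwarz give
$$E\xi\le\log E[K\wedge n^2]+O(n^{-1/2})\le\log2-(8\log n)^{-1/2}+O(n^{-1/2}).$$
So the generator of $Z$ applied to $(\log n)^2$ is at most $-\sqrt{(\log n)/2}+O(1)$. Hence $Z$ is positive recurrent, and the weak allele can fix at criticality.

**Certain extinction can be slow.** Let $w=\log2$, with no cataclysms. By Theorem 3, $X\to0$ almost surely.

Put $f(n)=\log(1+\log n)$, and use $\log(1+u)\le u-u^2/2+u^3/3$ with $u=\xi/(1+\log n)$. The generator of $Z$ applied to $f$ is then at most
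$$-\frac{(\log2)^2+o(1)}{2(1+\log n)^2}.$$
So $Z$ is recurrent, and
$$\int_0^\infty\mathbb E_xX(t)\,dt\ge x\int_0^\infty\mathbb P_1(Z(t)=1)\,dt=\infty.$$
Lemma 4.5 of [9] asserts that certain extinction is equivalent to finiteness of the left-hand integral. It therefore fails at criticality. We have not used it, and Theorem 1 gives an independent proof of the threshold theorem of [9].
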